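\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\ds}{DS^0}
\newcommand{\Sg}{\Sigma}
\newcommand{\mxi}{\mathfrak{m}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\spf}{spf}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
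\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Chern Classes and Morava $E$-Theory of Symmetric Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We give a short proof of Strickland's description of the Morava
 $E$-cohomology of the symmetric groups in terms of finite subgroups
 of formal groups.  Kashiwabara's polynomiality theorem, on which the
 earlier proofs depend, comes out of a dimension count with Chern
 classes.
\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

Let $E$ be Morava $E$-theory of height $n>0$ at a prime $p$, and put
\[ \ds=\bigvee_{m\ge 0}B\Sg_{m+}. \]
Strickland~\cite{St98} determined the structure of the Hopf ring
$E^0\ds$, and showed that its indecomposables classify the finite
subgroups of the formal group of $E$.  Our purpose is to give a
simpler proof of the whole of this theorem.

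The main difficulty is to show that the indecomposables are free over
$E^0$.  The original argument starts from Kashiwabara's
theorem~\cite{Ka} that the Morava $K$-homology of $\ds$ is polynomial,
and reaches cohomology by way of two bar spectral sequences and the
Snaith splitting of $QS^2$.  Stapleton~\cite{Sta} recently replaced
this passage by an application of $K(n)$-local duality.  He still
needs Kashiwabara's theorem, whose proof
in~\cite[Proposition 5.1]{St98} rests on two substantial results:
Kashiwabara's embedding of the Morava $K$-homology of $\ds$ in that of
$\Omega^\infty BP$, and Wilson's calculation~\cite{Wi} of the homology
of the latter space.  Once freeness is known, the subgroup schemes are
identified using generalised characters and level
structures~\cite[Section 9]{St98}, or using transchromatic characters
as in the work of Schlank and Stapleton~\cite{SS}.

We take the steps in the opposite order.  The subgroup schemes produce
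primitive elements that are polynomials in Chern classes, and this can
be seen before anything is known about the indecomposables.  There are
so many of these primitives that the Chern classes are forced to
generate everything, and polynomiality follows.  Thus we need neither
Kashiwabara's results nor Wilson's.  Infinite loop spaces, level
structures and character maps do not appear in the argument, and
neither does the $E_\infty$ structure of $E$.

\subsection{Notation and conventions}

Put $\kappa=\mathbb{F}_{p^n}$.  The ring
$E^0=W\kappa[\![u_1,\dots,u_{n-1}]\!]$ has maximal ideal $\mxi$ and
residue field $\kappa$.  We fix a complex orientation in degree zero.
This is a coordinate on the formal group $\GG=\spf E^0\C P^\infty$,
with formal group law $F$.  The Euler class of a complex bundle $V$ is
denoted by $e(V)$, and we identify a representation of $G$ with the
bundle that it defines over $BG$.

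Put $R_m=E^0B\Sg_m$, so that $E^0\ds=\prod_mR_m$.  Let $V_m=\C^m$ be
the permutation representation, with Chern roots $x_1,\dots,x_m$.  For
$m>0$ let $V_m-1$ be its quotient by the constant vectors, and put
\[ f_m(x)=\prod_{i=1}^m(x-x_i)\in R_m[x], \qquad c_m=e(V_m-1)\in R_m. \]
Up to sign, the coefficients of $f_m$ are the Chern classes of $V_m$.
The constant term is zero, and the coefficient of $x$ is $\pm c_m$.

Let $d_k$ be the number of subgroups of order $p^k$ in
$(\Q_p/\Z_p)^n$, or equivalently of index $p^k$ in $\Z_p^n$.  Hermite
normal form and the $q$-binomial theorem give
\begin{equation}\label{eq-dk}
 \sum_{k\ge0}d_kt^k=\prod_{l=0}^{n-1}(1-p^lt)^{-1}, \qquad
 d_k=\prod_{j=1}^{n-1}\frac{p^{k+j}-1}{p^j-1}.
\end{equation}
Throughout, $N=1+p+\dots+p^{n-1}$.  Tensor products and linear duals
$(-)^\vee$ are formed over $E^0$ or $\kappa$ as appropriate, and
graded modules are dualised degree by degree.

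\subsection{The main theorem}

Transfer and restriction for the subgroups
$\Sg_i\times\Sg_j\le\Sg_{i+j}$ define a product $\times$ and a
(completed) coproduct $\psi$ on $E^0\ds$.  The cup products in the
rings $R_m$ define a second product $\bullet$.

\begin{theorem}[Strickland]\label{thm-main}\leavevmode
 \begin{itemize}
 \item[(a)] These operations make $E^0\ds$ a Hopf ring.  Under
  $\times$ it is a formal power series ring over $E^0$.
 \item[(b)] We have $\Ind(E^0\ds)=\prod_{k\ge0}\ov{R}_k$ and
  $\Prim(E^0\ds)=\prod_{k\ge0}P_k$, where $\ov{R}_0=P_0=R_1$ and
  \[ \ov{R}_k=R_{p^k}/\tr(E^0B\Sg_{p^{k-1}}^p),\qquad
     P_k=\ker(\res\colon R_{p^k}\to E^0B\Sg_{p^{k-1}}^p)
     \qquad (k>0). \]
 \item[(c)] Over $\ov{R}_k$, the divisor of $V_{p^k}$ is a subgroup of
  $\GG$.  It identifies $\spf\ov{R}_k$ with the scheme $\Sub_k(\GG)$
  of subgroups of degree $p^k$.
 \item[(d)] The ring $\ov{R}_k$ is local and Gorenstein, and is free
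  of rank $d_k$ over $E^0$.  The monomials~\eqref{eq-basis} form a
  basis, when $a_j$ is read as the $(p^k-p^j)$th Chern class of
  $V_{p^k}$.
 \item[(e)] Under $\bullet$, the module $\Prim(E^0\ds)$ is free over
  $\Ind(E^0\ds)$ on the generator $c=(c_m)_{m>0}$.
 \end{itemize}
\end{theorem}

Beyond standard facts about transfers, Chern classes and commutative
rings, we quote four results.  They are the evenness and rank of
$E^*BG$ for the groups that occur (Theorem~\ref{thm-hkr}), its
self-duality (Theorem~\ref{thm-dual}), the existence of quotients of
formal groups (Theorem~\ref{thm-quot}), and Borel's structure theorem
for Hopf algebras (Theorem~\ref{thm-borel}).  All four are also needed
for the proof that goes through~\cite{Sta}.

The paper is arranged as follows.  Sections~\ref{sec-groups}
and~\ref{sec-hopf} are preliminary.  Section~\ref{sec-sub} finds a
basis for $\OO_{\Sub_k(\GG)}$, and the socle of its reduction modulo
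$\mxi$.  The results and the method there are
Strickland's~\cite{St97,St98}; we include proofs so that this part of
the work is also in view.  In Section~\ref{sec-euler} we map
$\OO_{\Sub_k(\GG)}$ to the primitives, and show that the map is
injective modulo $\mxi$.  The idea of testing this on the socle, using
a power of the Euler class, comes from~\cite[Section 9]{St98}, but we
prove the two facts that it requires by different and more direct
arguments.  Section~\ref{sec-poly} contains the dimension count, which
is the main new step.  The use of Borel's theorem there is modelled
on~\cite[Proposition 5.1]{St98}, and the passage from homology to
cohomology is that of~\cite{Sta}.  We complete the proof in
Section~\ref{sec-prim}.

\section{$E$-theory of finite groups}\label{sec-groups}

Define $W_k\le\Sg_{p^k}$ by $W_0=1$ and $W_{k+1}=W_k^p\rtimes C_p$.
In this section $G$ and $G'$ denote finite products of groups of the
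form $\Sg_m$ or $W_k$.

\begin{theorem}[Hopkins--Kuhn--Ravenel]\label{thm-hkr}
 The module $E^*BG$ is free over $E^*$ on generators of degree zero.
 Its rank is the number of conjugacy classes of homomorphisms
 $\Z_p^n\to G$.
\end{theorem}

See~\cite[Theorems B and E]{HKR} for Morava $K$-theory,
and~\cite[Proposition 8.4]{HS} for the passage to $E$.  In particular,
these groups satisfy the K\"unneth formula.  A class on a connected
space is invertible if its restriction to a point is invertible, so
$E^0BG$ is a local ring.  It is complete and Noetherian, being finite
over $E^0$.

A finite $\Z_p^n$-set is uniquely a sum of orbits.  The orbits have
$p$-power order, and there are $d_k$ types of order $p^k$.  The theorem
therefore gives
\begin{equation}\label{eq-series}
 \sum_{m\ge0}\rank(R_m)\,t^m=\prod_{k\ge0}(1-t^{p^k})^{-d_k}.
\end{equation}

Let $\delta_G\in E^0BG\ot E^0BG$ be the transfer of $1$ from the
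diagonal subgroup of $G\times G$.  The following is the cohomological
form of the $K(n)$-local self-duality of $BG_+$, which comes from the
Tate vanishing theorem of Greenlees and Sadofsky~\cite{GS};
see~\cite[Sections 8 and 9]{St00}.

\begin{theorem}\label{thm-dual}
 The map $\theta_G\colon(E^0BG)^\vee\to E^0BG$ given by
 $\theta_G(\xi)=(1\ot\xi)(\delta_G)$ is an isomorphism.
\end{theorem}

Transfers respect external products, so
$\theta_{G\times G'}=\theta_G\ot\theta_{G'}$.  If $G'\le G$, then
$(\tr\ot1)\delta_{G'}$ and $(1\ot\res)\delta_G$ are both the transfer
of $1$ from the diagonal copy of $G'$ in $G\times G'$, by transitivity
and the double coset formula respectively.  Hence
\begin{equation}\label{eq-adjoint}
 \tr_{G'}^G\theta_{G'}(\xi)=\theta_G(\xi\circ\res^G_{G'}).
\end{equation}
For $G'=1$ this says that $\theta_G$ carries the augmentation to
$\tr_1^G(1)$, so
\begin{equation}\label{eq-trone}
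 \tr_1^G(1)\ne0\quad\text{in }E^0BG/\mxi.
\end{equation}

\section{The Hopf ring structure}\label{sec-hopf}

We give $R=\bigoplus_mR_m$ the grading by $m$, with no signs in the
commutativity laws.  The next result is due to Strickland and
Turner~\cite{ST}.

\begin{proposition}\label{prop-hopf}
 The operations $\times$ and $\psi$ make $R$ a connected bicommutative
 graded Hopf algebra.  With the further product $\bullet$, its
 completion $E^0\ds$ is a Hopf ring.
\end{proposition}
\begin{proof}
 Transfers and restrictions are transitive and invariant under
 conjugation, which gives (co)associativity and (co)commutativity.
 The unit and counit come from $R_0=E^0$.  If $i+j=r+s=m$, then the
 orbit of an $i$-element subset of $\{1,\dots,m\}$ under
 $\Sg_r\times\Sg_s$ is determined by the size $h$ of its intersection
 with $\{1,\dots,r\}$.  The stabiliser is
 $\Sg_h\times\Sg_{r-h}\times\Sg_{i-h}\times\Sg_{s-i+h}$.  The double
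 coset formula therefore says that
 $\psi(a\times b)=\psi(a)\times\psi(b)$.  An antipode exists by
 connectedness.

 Restrictions preserve cup products and their units, so $\bullet$ and
 its unit are maps of coalgebras.  The distributive law
 \[ a\bullet(b_1\times b_2)=\sum(a'\bullet b_1)\times(a''\bullet b_2),
    \qquad \psi(a)=\sum a'\ot a'', \]
 is the reciprocity formula $a\tr(b)=\tr(\res(a)b)$.
\end{proof}

For $m>0$, consider the subgroups $\Sg_i\times\Sg_{m-i}$ with $0<i<m$.
Let $I_m\le R_m$ be the sum of the images of their transfers, and let
$J_m\le R_m$ be the intersection of the kernels of their restrictions.
Both are ideals, and $I_mJ_m=0$ by reciprocity.  Each of these
subgroups fixes a nonzero vector of $V_m-1$, so
\begin{equation}\label{eq-cJ}
 c_mR_m\subseteq J_m,\qquad I_m\subseteq\ann(c_m).
\end{equation}
As usual, $\Ind$ means the augmentation ideal modulo the closure of
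its $\times$-square, and primitives are defined using the unit for
$\times$.  Directly from the definitions,
\begin{equation}\label{eq-indprim}
 \Ind(E^0\ds)=\prod_{m>0}R_m/I_m,\qquad \Prim(E^0\ds)=\prod_{m>0}J_m.
\end{equation}

\begin{lemma}\label{lem-sylow}
 If $m=p^k$ then $R_m/I_m=\ov{R}_k$ and $J_m=P_k$.
\end{lemma}
\begin{proof}
 We may assume that $k>0$.  The group $Y=\Sg_{m/p}^p$ lies in
 $\Sg_{m/p}\times\Sg_{m-m/p}$, so $\tr(E^0BY)\subseteq I_m$ and
 $J_m\subseteq P_k$.  Now let $T$ be a Sylow $p$-subgroup of
 $G=\Sg_i\times\Sg_{m-i}$, where $0<i<m$.  The class $\tr_T^G(1)$ has
 augmentation $|G/T|$, so it is a unit.  By reciprocity, $\tr_T^G$ is
 surjective and $\res^G_T$ is injective.  The orbits of $T$ on
 $\{1,\dots,m\}$ have sizes dividing $m/p$.  When listed in decreasing
 order of size, they fill $p$ successive blocks of size $m/p$.  Thus
 $T$ is conjugate to a subgroup of $Y$, which gives the reverse
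 inclusions.
\end{proof}

\section{The scheme of subgroups}\label{sec-sub}

Let $A$ be a complete Noetherian local ring with a local homomorphism
$E^0\to A$.  A divisor of degree $m$ on $\GG$ over $A$ is given by a
monic polynomial $f\in A[x]$ of degree $m$ whose other coefficients
lie in the maximal ideal.  It is a \emph{subgroup} if $f(0)=0$ and
\[ f(x-_Fy)=0\quad\text{in }A[\![x,y]\!]/(f(x),f(y)). \]
This quotient is free over $A$ on the monomials $x^iy^j$ with $i,j<m$,
compatibly with base change.  Subgroups of degree $p^k$ are therefore
classified by a quotient $S_k=\OO_{\Sub_k(\GG)}$ of the power series
ring over $E^0$ on the lower coefficients of $f$.  The ring $S_k$ is
nonzero, because $x^{p^k}$ is a subgroup over $\kappa$.

We use the existence of quotients by finite subgroups, which goes back
to Lubin~\cite{Lu}, in the form proved in~\cite[Section 5]{St97}.

\begin{theorem}\label{thm-quot}
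 If $f$ is a subgroup over $A$, then there are a formal group law $F'$
 over $A$ and a homomorphism $g\colon F\to F'$ such that $g$ is a unit
 multiple of $f$ in $A[\![x]\!]$.
\end{theorem}

\begin{definition}
 Fix $k$, and let $f\in S_k[x]$ be the universal subgroup.  Let $a_j$
 be the coefficient of $x^{p^j}$ in $f$, so that $a_k=1$.  For
 $0\le j\le k$ and $1\le l\le n$, define families of monomials by
 $M(k,l)=M(j,n)=\{1\}$ and
 \[ M(j,l)=\Bigl(\coprod_{0\le r<p^l}a_j^r\,M(j+1,l)\Bigr)\amalg
           a_j^{p^l}M(j,l+1)\qquad(j<k,\ l<n). \]
\end{definition}

Put $\rho(l)=p^l$ for $l<n$, and $\rho(n)=1$.  Unwinding the
recursion, we find that $M(0,1)$ consists of the monomials
\begin{equation}\label{eq-basis}
 \prod_{j=0}^{k-1}a_j^{\,r_j+(p^{l_{j+1}}-p^{l_j})/(p-1)},\qquad
 1=l_0\le l_1\le\dots\le l_k\le n,\quad 0\le r_j<\rho(l_{j+1}).
\end{equation}
Their number is $\sum\rho(l_1)\cdots\rho(l_k)$, which is $d_k$
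by~\eqref{eq-dk}.

\begin{proposition}[Strickland]\label{prop-sub}
 The family $M(0,1)$ is a basis for $S_k$ over $E^0$.  The socle of
 $S_k/\mxi$ is one-dimensional, spanned by $a_0^{N-1}$.  In
 particular, $S_k$ is a Gorenstein local ring.
\end{proposition}

The case $k=0$ is trivial, so we take $k>0$.  The proof follows two
lemmas, which bound the size of $S_k$ from above and below.  Apply
Theorem~\ref{thm-quot} over $A=S_k/\mxi$, let $v_l$ be the coefficient
of $x^{p^l}$ in $[p]_{F'}(x)$, and put
\[ A(j,l)=A/(a_0,\dots,a_{j-1},v_1,\dots,v_{l-1}). \]

\begin{lemma}\label{lem-upper}
 If $l<n$ then $v_l$ lies in the maximal ideal of $A$, and
 $v_la_j^{p^l}=0$ in $A(j,l)$.  For all $j$ and $l$, the family
 $M(j,l)$ spans $A(j,l)$ over $\kappa$.
\end{lemma}
\begin{proof}
 The lowest nonzero term of a homomorphism of formal group laws is
 additive, so over an $\mathbb{F}_p$-algebra its degree is a power of
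 $p$.  Over $A(j,l)$ we therefore have
 \[ g(x)=\epsilon a_jx^{p^j}+\dotsb,\qquad
    [p]_{F'}(x)=v_lx^{p^l}+\dotsb,\qquad
    [p]_F(x)=wx^{p^n}+\dotsb, \]
 where $\epsilon$ and $w$ are units and the omitted terms have higher
 degree.  Compare coefficients of $x^{p^{j+l}}$ in
 $[p]_{F'}(g(x))=g([p]_F(x))$.  If $l<n$ we get $v_la_j^{p^l}=0$.  If
 $l=n$ we find that $a_j$ is a multiple of $a_j^{p^n}$.

 Over $A(k,1)$ we have $f=x^{p^k}$, so $A(k,1)=\kappa$.  As $a_k=1$,
 the first relation shows successively that $v_1,\dots,v_{n-1}$ vanish
 in this field.  Hence they lie in the maximal ideal of $A$, and
 $A(k,l)=\kappa$ for all $l$.  For $j<k$ the element $a_j$ is in the
 maximal ideal, so the second relation forces $a_j=0$ in $A(j,n)$.
 Thus $A(j,n)=A(j+1,n)=\dots=\kappa$.

 Finally, for $j<k$ and $l<n$, filter $A(j,l)$ by the ideals $(a_j^r)$
 with $0\le r\le p^l$.  The successive quotients are cyclic modules
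 over $A(j+1,l)$, and the last ideal is cyclic over $A(j,l+1)$.  The
 spanning statement follows by downward induction on $j+l$.
\end{proof}

\begin{lemma}\label{lem-lower}
 Let $\Omega$ be an algebraic closure of the fraction field of $E^0$.
 Then $\dim_\Omega(\Omega\ot S_k)\ge d_k$.
\end{lemma}
\begin{proof}
 Adjoin to $E^0$ the roots in $\Omega$ of the Weierstrass polynomial
 of $[p^k]_F$.  This gives a domain $A'$ that is finite over $E^0$,
 and so is complete and local.  The series $[p^i]_F$ has Weierstrass
 degree $p^{ni}$, and its roots are simple because its derivative is
 $p^i$ times a unit.  The roots of $[p^k]_F$ thus form a group
 isomorphic to $(\Z/p^k)^n$ under $+_F$.

 For each of the $d_k$ subgroups $T$ of order $p^k$, put
 $f_T(x)=\prod_{t\in T}(x-t)$.  The remainder of $f_T(x-_Fy)$ modulo
 $(f_T(x),f_T(y))$ vanishes on $T\times T$ and has degree less than
 $|T|$ in each variable, so it is zero.  Thus $f_T$ is a subgroup.  We
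 obtain $d_k$ distinct $E^0$-algebra maps $S_k\to A'\subset\Omega$,
 and these are linearly independent by Dedekind's lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-sub}]
 The family $M(0,1)$ spans $S_k/\mxi$ by Lemma~\ref{lem-upper}.  As
 $E^0$ is complete and $S_k$ is $\mxi$-adically separated, it spans
 $S_k$.  It has $d_k$ members, so it is a basis by
 Lemma~\ref{lem-lower}.

 Suppose inductively that $M(0,l)$ is a basis for $A(0,l)$, where
 $l<n$.  Multiplication by $a_0^{p^l}$ gives an $A$-linear map
 \[ A(0,l+1)=A(0,l)/v_l\longrightarrow\ann(v_l)\subseteq A(0,l). \]
 It carries the spanning family $M(0,l+1)$ to part of a basis.  It is
 therefore injective, and $M(0,l+1)$ is again a basis.  The source and
 target are the cokernel and kernel of multiplication by $v_l$ on a
 finite-dimensional space, so the map is bijective.  The socle of
 $A(0,l)$ lies in $\ann(v_l)$, and hence
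 $\soc A(0,l)=a_0^{p^l}\soc A(0,l+1)$.  Since $A(0,n)=\kappa$, the
 socle of $A$ is the line spanned by $a_0^{p+\dots+p^{n-1}}$.  Thus
 $A$ is Gorenstein.  So is $S_k$, because $p,u_1,\dots,u_{n-1}$ is a
 regular sequence on it.
\end{proof}

\section{The Euler class}\label{sec-euler}

In this section $m=p^k$.  The divisor of $V_m$ is the formal spectrum
of the cohomology of its projective bundle.  By the projective bundle
theorem, its equation is $f_m$.  Our aim is the following result.

\begin{proposition}\label{prop-inj}
 The divisor $f_m$ is a subgroup over $R_m/\ann(c_m)$.  If $\phi_k$ is
 its classifying map, then the composite
 \[ \lambda_k\colon S_k\xrightarrow{\ \phi_k\ }R_m/\ann(c_m)
    \xrightarrow{\ c_m\ }J_m \]
 induces an injection $S_k/\mxi\to R_m/\mxi$.
\end{proposition}

We need two facts about $c_m$.

\begin{lemma}\label{lem-subgroup}
 We have $c_mf_m(x-_Fy)=0$ in $R_m[\![x,y]\!]/(f_m(x),f_m(y))$.
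\end{lemma}
\begin{proof}
 This ring is the cohomology of
 $E\Sg_m\times_{\Sg_m}(\C P^{m-1}\times\C P^{m-1})$, with $x$ and $y$
 the Euler classes of the two tautological bundles $L_1$ and $L_2$.
 The bundle $L=L_1\ot\ov{L}_2$ has Euler class $z=x-_Fy$.  By the
 splitting principle, $e(\Hom(L,V_m))=\prod_i(x_i-_Fz)$ is a unit
 multiple of $f_m(z)$.  It is thus enough to find a nowhere zero
 equivariant section of
 \[ (V_m-1)\oplus\Hom(L,V_m) \]
 over $\C P^{m-1}\times\C P^{m-1}$.  Given unit vectors $\alpha\in L_1$
 and $\beta\in L_2$, take the class of $(|\alpha_i|^2)_i$ in the first
 summand, and the linear map
 $\alpha\ot\ov{\beta}\mapsto(\alpha_i\ov{\beta}_i)_i$ in the second.
 These are equivariant and independent of the choices.  If the first
 component vanishes then all $|\alpha_i|$ are equal, so no $\alpha_i$
 is zero, and the second component is nonzero.
\end{proof}

\begin{lemma}\label{lem-nonzero}
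 The class $c_m^N$ is nonzero in $R_m/\mxi$.
\end{lemma}
\begin{proof}
 We work modulo $\mxi$, and write $\doteq$ for equality up to a factor
 in $\kappa^\times$.  By~\eqref{eq-trone}, it suffices to show that
 after restriction to $W_k$ we have
 \[ c_{p^k}^N\doteq\tr_1^{W_k}(1). \]
 This is trivial for $k=0$.  For $k=1$ we have
 $E^0BC_p/\mxi=\kappa[x]/x^{p^n}$ and
 $c_p=\prod_{r=1}^{p-1}[r]_F(x)$, so $c_p^N\doteq x^{p^n-1}$.  The
 class $\tr_1^{C_p}(1)$ is nonzero by~\eqref{eq-trone} and is killed
 by $x$ by reciprocity, so $\tr_1^{C_p}(1)\doteq x^{p^n-1}$ as well.

 For the inductive step, split $V_{p^{k+1}}-1$ over $W_{k+1}$ as
 $U\oplus U'$.  Here $U$ is pulled back from the representation
 $V_p-1$ of $C_p$, and $U'$ consists of the vectors with sum zero on
 each of the $p$ blocks.  Over $G=W_k^p$, the representation $U'$ is
 the external sum of $p$ copies of $V_{p^k}-1$.  Pulling back the case
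 $k=1$ gives $e(U)^N\doteq\tr_G^{W_{k+1}}(1)$.  Reciprocity now gives
 \[ c_{p^{k+1}}^N\doteq\tr_G^{W_{k+1}}(1)\,e(U')^N
    =\tr_G^{W_{k+1}}\bigl((c_{p^k}^N)^{\ot p}\bigr)
    \doteq\tr_G^{W_{k+1}}\tr_1^G(1)=\tr_1^{W_{k+1}}(1). \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-inj}]
 The ideal $\ann(c_m)$ is proper by Lemma~\ref{lem-nonzero}.  By
 Lemma~\ref{lem-subgroup}, it contains the coordinates of
 $f_m(x-_Fy)$ in the basis $\{x^iy^j\}_{i,j<m}$.  Also $f_m(0)=0$, so
 we have a subgroup and $\phi_k$ is defined.  The map $\lambda_k$
 lands in $J_m$ by~\eqref{eq-cJ}.

 If $r\in R_m$ lifts $\phi_k(s)$, then $\lambda_k(ss')=r\lambda_k(s')$.
 The kernel of $S_k/\mxi\to R_m/\mxi$ is therefore an ideal.  Were it
 nonzero, it would meet the socle, and so would contain $a_0^{N-1}$ by
 Proposition~\ref{prop-sub}.  But $\phi_k(a_0)=\pm c_m$, so
 $\lambda_k(a_0^{N-1})=\pm c_m^N$, which is nonzero modulo $\mxi$.
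\end{proof}

\section{Polynomial generators}\label{sec-poly}

We can now determine the algebra structure of $R$.

\begin{theorem}\label{thm-poly}
 Under $\times$, the ring $R$ is a polynomial algebra over $E^0$.  It
 has $d_k$ generators in degree $p^k$ for each $k\ge0$, and no others.
\end{theorem}

We shall use Borel's theorem~\cite[Theorem 7.11]{MM} in the following
form.  (Our degrees should be doubled to match the sign conventions
there.)

\begin{theorem}[Borel]\label{thm-borel}
 A connected commutative graded Hopf algebra of finite type over a
 perfect field is, as an algebra, a tensor product of polynomial and
 truncated polynomial algebras, each on one homogeneous generator.  In
 particular, if it is reduced then it is polynomial.
\end{theorem}

\begin{definition}
 Let $H$ be the Hopf algebra $R/\mxi$ over $\kappa$.  Let
 $H'\subseteq H$ be the $\times$-subalgebra generated by all
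 cup-product polynomials in the Chern classes of $V_m$, for all $m$.
\end{definition}

\begin{lemma}\label{lem-reduced}
 $H'$ is a graded Hopf subalgebra of $H$, and its dual is a polynomial
 algebra.
\end{lemma}
\begin{proof}
 Given $q(x)=t_0+t_1x+\dots+t_rx^r$ with indeterminate coefficients,
 put
 \[ \gamma(q)=\sum_{m\ge0}\ \prod_{i=1}^mq(x_i)
    \in H[\![t_0,\dots,t_r]\!], \]
 where the $m$th term is formed from the Chern roots of $V_m$.  The
 coefficients of that term are monomial symmetric functions.  As $r$
 varies, they span the polynomials in the Chern classes of $V_m$.
 Consequently $H'$ is spanned by the coefficients of the products
 \[ \gamma=\gamma(q_1)\times\dots\times\gamma(q_s), \]
 in which the $q_i$ involve disjoint sets of indeterminates.

 The representation $V_{i+j}$ restricts to $V_i\oplus V_j$, so
 $\psi(\gamma(q))=\gamma(q)\ot\gamma(q)$.  Hence
 $\psi(\gamma)=\gamma\ot\gamma$ for each of the above products.  This
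 shows that $H'$ is a subcoalgebra, and so a Hopf subalgebra by
 connectedness.  It also shows that $\xi\mapsto\xi(\gamma)$ is a ring
 map from $(H')^\vee$ to a polynomial ring over $\kappa$.  These maps
 are jointly injective, because the coefficients of the series
 $\gamma$ span $H'$.  Thus $(H')^\vee$ is reduced, and
 Theorem~\ref{thm-borel} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-poly}]
 Let $b_m$ be the number of polynomial generators of $(H')^\vee$ in
 degree $m$.  By linear duality, this is the dimension of the space of
 primitives of $H'$ in that degree.  The image of $\lambda_k$ in $H$
 consists of primitives, and it has dimension $d_k$ by
 Propositions~\ref{prop-sub} and~\ref{prop-inj}.  It lies in $H'$,
 because $c_{p^k}$ and the elements $\phi_k(a_j)$ are Chern classes up
 to sign.  Hence $b_{p^k}\ge d_k$.  Using~\eqref{eq-series}, we obtain
 coefficientwise inequalities
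 \[ \sum_m\dim(H_m)\,t^m=\prod_k(1-t^{p^k})^{-d_k}
    \le\prod_{m>0}(1-t^m)^{-b_m}
    =\sum_m\dim(H'_m)\,t^m\le\sum_m\dim(H_m)\,t^m. \]
 Equality must hold throughout.  Thus $H'=H$, and $H^\vee$ is
 polynomial, with $d_k$ generators in degree $p^k$ and no others.

 By Theorem~\ref{thm-dual} and~\eqref{eq-adjoint}, the maps
 $\theta_{\Sg_m}$ form an isomorphism of graded algebras
 \begin{equation}\label{eq-theta}
  \theta\colon(R^\vee,\psi^\vee)\longrightarrow(R,\times).
 \end{equation}
 So $H$ is polynomial on generators of the same degrees.  Homogeneous
 lifts of these generators define a map from a polynomial algebra over
 $E^0$ to $R$.  In each degree this is a map of finitely generated
 free modules which is bijective modulo $\mxi$, so it is an
 isomorphism.
\end{proof}

\begin{remark}
 The algebra $H^\vee$ is the degree zero part of the two-periodic
 Morava $K$-homology of $\ds$, with its Pontrjagin product.  The first
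 paragraph of the proof has thus recovered Kashiwabara's polynomiality
 theorem.
\end{remark}

\section{Indecomposables and primitives}\label{sec-prim}

It remains to compare ranks.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
 The Hopf ring structure is given by Proposition~\ref{prop-hopf}.  By
 Theorem~\ref{thm-poly}, the ring $R$ is polynomial with finitely many
 generators in each positive degree, so $E^0\ds=\prod_mR_m$ is the
 ring of all formal power series in those generators.  This
 proves~(a).

 The same theorem shows that $R_m/I_m$ is free of rank $d_k$ if
 $m=p^k$, and is zero for other $m>0$.  The module $J_m$ is the dual
 of the indecomposables of $R^\vee$ in degree $m$, so
 $J_m\cong(R_m/I_m)^\vee$ by~\eqref{eq-theta}.  Part~(b) now follows
 from~\eqref{eq-indprim} and Lemma~\ref{lem-sylow}.

 Let $m=p^k$.  The map $\lambda_k\colon S_k\to J_m$ goes between free
 modules of rank $d_k$, and it is injective modulo $\mxi$ by
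 Proposition~\ref{prop-inj}.  It is therefore an isomorphism.  In its
 factorisation
 \[ S_k\xrightarrow{\ \phi_k\ }R_m/\ann(c_m)\xrightarrow{\ c_m\ }J_m \]
 the second map is injective, so both maps are isomorphisms.  The
 surjection $R_m/I_m\to R_m/\ann(c_m)$ given by~\eqref{eq-cJ} now goes
 between free modules of rank $d_k$, so $I_m=\ann(c_m)$.  Thus
 $\phi_k$ is an isomorphism $\OO_{\Sub_k(\GG)}\to\ov{R}_k$ classifying
 the divisor of $V_m$, which proves~(c).  Part~(d) follows from
 Proposition~\ref{prop-sub}.  Finally, multiplication by $c_m$ is an
 isomorphism $\ov{R}_k\to P_k$, and the product of these isomorphisms
 over all $k$ gives~(e).
\end{proof}

\begin{thebibliography}{99}

\bibitem{GS}
J.~P.~C. Greenlees and H.~Sadofsky.
The Tate spectrum of $v_n$-periodic complex oriented theories.
\emph{Math. Z.}, 222:391--405, 1996.

\bibitem{HKR}
M.~J. Hopkins, N.~J. Kuhn, and D.~C. Ravenel.
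Generalized group characters and complex oriented cohomology theories.
\emph{J. Amer. Math. Soc.}, 13:553--594, 2000.

\bibitem{HS}
M.~Hovey and N.~P. Strickland.
Morava $K$-theories and localisation.
\emph{Mem. Amer. Math. Soc.}, 139(666), 1999.

\bibitem{Ka}
T.~Kashiwabara.
Brown--Peterson cohomology of $\Omega^\infty\Sigma^\infty S^{2n}$.
\emph{Quart. J. Math. Oxford Ser. (2)}, 49:345--362, 1998.

\bibitem{Lu}
J.~Lubin.
Finite subgroups and isogenies of one-parameter formal Lie groups.
\emph{Ann. of Math. (2)}, 85:296--302, 1967.

\bibitem{MM}
J.~W. Milnor and J.~C. Moore.
On the structure of Hopf algebras.
\emph{Ann. of Math. (2)}, 81:211--264, 1965.

\bibitem{SS}
T.~M. Schlank and N.~Stapleton.
A transchromatic proof of Strickland's theorem.
\emph{Adv. Math.}, 285:1415--1447, 2015.

\bibitem{Sta}
N.~Stapleton.
A short proof of Strickland's freeness result.
arXiv:2612.08089, 2026.

\bibitem{St97}
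N.~P. Strickland.
Finite subgroups of formal groups.
\emph{J. Pure Appl. Algebra}, 121:161--208, 1997.

\bibitem{St98}
N.~P. Strickland.
Morava $E$-theory of symmetric groups.
\emph{Topology}, 37:757--779, 1998.

\bibitem{St00}
N.~P. Strickland.
$K(n)$-local duality for finite groups and groupoids.
\emph{Topology}, 39:733--772, 2000.

\bibitem{ST}
N.~P. Strickland and P.~R. Turner.
Rational Morava $E$-theory and $DS^0$.
\emph{Topology}, 36:137--151, 1997.

\bibitem{Wi}
W.~S. Wilson.
The $\Omega$-spectrum for Brown--Peterson cohomology, I.
\emph{Comment. Math. Helv.}, 48:45--55, 1973.

\end{thebibliography}

\end{document}
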